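\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Finite quotients and embeddability]{Finite quotients show that embeddability between $3$-manifolds is not stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

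\begin{document}

\begin{abstract}
Belletti and Detcherry proved that a compact oriented $3$-manifold $N$ is approximated, in the $Y_k$ and profinite senses, by hyperbolic manifolds that do not embed in a given manifold $M$, provided that almost all prime level quantum invariants of $M$ are non-zero. We give a short proof which needs no hypothesis on $M$. It counts the homomorphisms to a finite group that are trivial on the boundary. This one count replaces both the strong approximation theorem for quantum representations and the model manifolds used to estimate volumes.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the following question.

\begin{ques}\label{ques}
Let $N$ and $M$ be compact oriented $3$-manifolds. Are there hyperbolic manifolds arbitrarily close to $N$ which do not embed in $M$?
\end{ques}

All our $3$-manifolds are compact, connected and oriented. \emph{Hyperbolic} means of finite volume, with cusps at the boundary tori and with the rest of the boundary totally geodesic. Such a manifold has no boundary spheres, so we assume throughout that $N$ has none. Closeness is measured as in \cite{BD}. We write $I(F)$ for the Torelli group of a surface $F$, and $\Gamma_1G=G$, $\Gamma_{k+1}G=[\Gamma_kG,G]$ for the lower central series of a group $G$.

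\begin{dfn}
A manifold is \emph{$Y_k$-equivalent} to $N$ if it results from cutting $N$ along a surface $F$ with at most one boundary component and regluing by an element of $\Gamma_kI(F)$. A sequence of groups \emph{converges profinitely} to $\pi$ if, for each $d$, all but finitely many of its terms have the same quotients of order at most $d$ as $\pi$.
\end{dfn}

Belletti and Detcherry \cite[Theorem 1.2]{BD} answered Question \ref{ques} positively when $M$ is \emph{very good}, that is, when its $\mathrm{SO}(3)$ quantum invariant $RT_p(M)$ is non-zero for all but finitely many primes $p$. They conjecture that this always holds. We prove their theorem without this hypothesis.

\begin{thm}\label{thm:intro}
For any $N$ and $M$, there is a sequence $(N_k)_{k\geq1}$ of hyperbolic $3$-manifolds such that:
\begin{enumerate}
\item $N_k$ is $Y_k$-equivalent to $N$, and $\pi_1(N_k)$ converges profinitely to $\pi_1(N)$;
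\item no $N_k$ embeds in $M$;
\item $\Vol(N_k)$ tends to infinity;
\item $N_k$ contains no essential surface of genus less than $k$.
\end{enumerate}
\end{thm}

The proof in \cite{BD} obtains (2) from the Frohman--Kania-Bartoszy\'nska ideals \cite{FKB} and the strong approximation theorem of Masbaum and Reid \cite{MR}. It obtains (3) from the bilipschitz models of \cite{BMNS}. Detcherry, Godfard and Santharoubane \cite{DGS} have since made strong approximation effective and derived further obstructions to embedding.

We use instead the number $h_G(N)$ of homomorphisms from $\pi_1(N)$ to a finite group $G$ that kill the boundary. If $N\subset M$, they all extend to $\pi_1(M)$. Summing $N$ with many copies of one homology sphere close to $S^3$ makes $h_G$ as large as we like. A further regluing makes the manifold hyperbolic and leaves $h_G$ unchanged. A large value of $h_G$ then gives both (2) and (3), because the volume of a hyperbolic manifold bounds the rank of its fundamental group.

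Several ingredients are borrowed. The subgroups generated by powers of Dehn twists, their invisibility to finite groups of suitable exponent, and the use of Hempel distance for hyperbolicity and for (4) all appear in \cite{BD}. A similar use of groups of finite exponent is made in knot theory in \cite{DP}. The limiting argument in Proposition \ref{prop:distance} is due to Kobayashi and Luo; see \cite[Theorem 2.7]{Hem}. Hyperbolic homology spheres close to $S^3$ in the sense of finite type invariants were constructed in \cite{Mur99}.

The paper is organized as follows. Section \ref{sec:obstruction} gives the obstruction, Section \ref{sec:background} lists the results we quote, and Section \ref{sec:properties} studies the gluing maps. Section \ref{sec:main} proves Theorem \ref{thm:intro}. There, (4) is obtained in the form supplied by the distance inequality used in \cite{BD}: a bound on the Euler characteristic of all essential surfaces, hence on the genus of the closed ones. The last two sections are complements. Section \ref{sec:boundary} shows that (4) also holds for surfaces with arbitrarily many boundary components. Section \ref{sec:ideals} recovers the statement about ideals in \cite[Theorem 6.1]{BD}, again without strong approximation. We do not reprove the results of \cite{BD} on random $3$-manifolds.

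\section{A classical obstruction to embedding}\label{sec:obstruction}

Let $\rk(M)$ be the least number of generators of $\pi_1(M)$. For a finite group $G$, let $h_G(N)$ be the number of homomorphisms $\pi_1(N)\to G$ that kill every loop in $\partial N$. The next lemma is a form of the familiar pinching argument, and we claim no originality for it. Its homological counterpart can be found in \cite[Theorem 1.3]{Ton}.

\begin{lem}\label{lem:obstruction}
If $N$ embeds in $M$, then
\[h_G(N)\leq|\Hom(\pi_1(M),G)|\leq|G|^{\rk(M)}.\]
\end{lem}

\begin{proof}
After removing a collar from $N$, we may assume that it is a submanifold of the interior of $M$. A homomorphism $\alpha$ counted by $h_G(N)$ defines a principal $G$-bundle over $N$ which is trivial over $\partial N$. Glue it to the trivial bundle over $M\setminus\mathrm{int}\,N$. The monodromy of the resulting bundle is a homomorphism $\pi_1(M)\to G$ which restricts to $\alpha$. This proves the first inequality, and the second is clear.
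\end{proof}

\section{Definitions and background}\label{sec:background}

\subsection{Regluing Heegaard splittings}
We write Heegaard splittings as $N=C\cup_FH$, where $H$ is a handlebody and $C$ is a compression body with $\partial_-C=\partial N$. After stabilizing, we always assume that $F$ has genus at least $2$ and that $C$ is not a product. For $f\in\Mod(F)$, let $N(f)$ be the manifold obtained by attaching $H$ to $C$ by $f$ instead of the identity.

Let $T_n(F)$ be the subgroup of $\Mod(F)$ generated by the $n$-th powers of Dehn twists. Let $S_n(F)$ be the subgroup generated by the $n$-th powers of twists along \emph{separating} curves, and set
\[\Lambda_{k,n}(F)=\Gamma_kS_n(F).\]
This is a normal subgroup of $\Mod(F)$ contained in $\Gamma_kI(F)\cap T_n(F)$. It is infinite, because the twists along two separating curves that intersect essentially generate a free group of rank two \cite[Theorem 3.14]{FM}. If $n$ divides $n'$, then $\Lambda_{k,n'}(F)\subset\Lambda_{k,n}(F)$.

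\subsection{Hempel distance and volume}
Let $\D_C$ and $\D_H$ be the sets of essential simple closed curves of $F$ that bound disks in $C$ and in $H$. The \emph{distance} of the splitting of $N(f)$ is $d(\D_C,f\D_H)$, measured in the curve graph of $F$. An \emph{essential surface} is connected, orientable, properly embedded, incompressible and not boundary parallel; spheres bounding balls are excluded.

\begin{thm}[{\cite{Har}, \cite[Theorem 3.1]{Sch}}]\label{thm:HS}
If a $3$-manifold contains an essential surface $Q$, then each of its Heegaard splittings has distance at most $2-\chi(Q)$.
\end{thm}

In particular, a manifold with a splitting of distance at least $3$ has no essential sphere, disk, annulus or torus. It is not Seifert fibered: in the closed case this is \cite[Corollary 3.8]{Hem}, and a Seifert manifold with boundary contains an essential disk or annulus. By geometrization, \emph{a manifold with a splitting of distance at least $3$ is hyperbolic}.

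\begin{thm}\label{thm:rank}
There is a constant $c>0$ such that $\rk(X)\leq c\,\Vol(X)$ for every hyperbolic $3$-manifold $X$.
\end{thm}

Without geodesic boundary, this is the case of $\mathrm{PSL}_2(\C)$ in \cite[Theorem 1.1]{Gel}; the fact that volume bounds rank goes back to J\o rgensen and Thurston. Otherwise, apply that case to the double of $X$ along its geodesic boundary, which has volume $2\Vol(X)$ and retracts onto $X$.

\subsection{Measured laminations}
Let $\PML$ be the compact space of projective measured laminations of $F$. Vanishing of the intersection number $i(\cdot,\cdot)$ is a closed condition on $\PML\times\PML$. We use three standard facts.
\begin{enumerate}[(L1)]
\item Every orbit of $\Mod(F)$ in $\PML$ is dense, and the kernel of the action is finite \cite{FLP,FM}.
\item A pseudo-Anosov class $\psi$ has an attracting point $\lambda$ and a repelling point $\lambda'$ in $\PML$, and $\psi^m\to\lambda$ uniformly on compact subsets of $\PML\setminus\{\lambda'\}$. Moreover, $i(\lambda,\mu)=0$ only for $\mu=\lambda$ \cite{FLP,Iva}.
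\item The set $\D_H$ is nowhere dense in $\PML$ \cite[Theorem 1.2]{Mas}. So is $\D_C$, since filling $\partial_-C$ with handlebodies turns $C$ into a handlebody.
\end{enumerate}

\section{Properties of the gluing maps}\label{sec:properties}

We need two properties of $\Lambda_{k,n}(F)$. The first is that finite groups of exponent dividing $n$ do not see it.

\begin{lem}\label{lem:twist}
Let $G$ be a finite group of exponent dividing $n$, and let $f\in T_n(F)$.
\begin{enumerate}[(a)]
\item Every homomorphism $\alpha:\pi_1(F)\to G$ is conjugate to $\alpha\circ f_*$.
\item There is a bijection $\Hom(\pi_1(N),G)\to\Hom(\pi_1(N(f)),G)$ which preserves images. Moreover, $h_G(N(f))=h_G(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to check (a) for the $n$-th power of a Dehn twist $t_c$. This map changes a based loop by inserting a conjugate of $c^{\pm n}$ for each crossing with $c$, and $\alpha$ kills all $n$-th powers.

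For (b), the groups $\pi_1(N)$ and $\pi_1(N(f))$ are the quotients of $\pi_1(C)$ by the curves of $\D_H$ and of $f\D_H$ respectively. By (a), a homomorphism $\pi_1(C)\to G$ kills the first family if and only if it kills the second. So the two sets of homomorphisms are the same subset of $\Hom(\pi_1(C),G)$. The last claim follows because both manifolds have boundary $\partial_-C$.
\end{proof}

The second property is that $\Lambda_{k,n}(F)$ produces splittings of large distance. This is known; see the proof of \cite[Proposition 4.1]{BD}. By conjugating a single element, we avoid having to find a suitable pseudo-Anosov class in the subgroup.

\begin{prop}\label{prop:distance}
Let $\Lambda$ be an infinite normal subgroup of $\Mod(F)$. Let $\mathcal A$ be a non-empty set of curves which is not dense in $\PML$, for instance $\mathcal A=\D_C$. Then $d(\mathcal A,f\D_H)$ is unbounded as $f$ ranges over $\Lambda$.
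\end{prop}

\begin{proof}
By (L3), the closure $Z$ of $\mathcal A\cup\D_H$ is a proper subset of $\PML$. By (L1), some pseudo-Anosov class $\psi$ has its repelling point outside $Z$. Let $\lambda$ be its attracting point. There is $u\in\Lambda$ with $u\lambda\neq\lambda$. Otherwise $\Lambda$, being normal, would fix every point of the dense orbit of $\lambda$, and would be finite by (L1).

Set $f_m=\psi^{-m}u\psi^m\in\Lambda$, and suppose that $d(\mathcal A,f_m\D_H)\leq D$ for all $m$. Applying $\psi^m$, we find curves $c_m^0,\dots,c_m^D$ with
\[c_m^0\in\psi^m\mathcal A,\qquad i(c_m^j,c_m^{j+1})=0,\qquad c_m^D\in u\psi^m\D_H.\]
Along a subsequence, each $c_m^j$ converges to some $\mu_j\in\PML$, and $i(\mu_j,\mu_{j+1})=0$. Since $\psi^m\to\lambda$ uniformly on $Z$, we have $\mu_0=\lambda$ and $\mu_D=u\lambda$. But (L2) gives successively $\mu_1=\lambda,\dots,\mu_D=\lambda$, a contradiction.
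\end{proof}

\section{The main results}\label{sec:main}

Theorem \ref{thm:intro} will follow from a more precise statement.

\begin{thm}\label{thm:main}
Let $k,n\geq1$ and $r\geq2$ be integers. There are a Heegaard splitting $N=C\cup_FH$, an element $f\in\Lambda_{k,n}(F)$ and a finite group $G$ such that the splitting of $N(f)$ has distance greater than $r$, and
\[h_G(N(f))>|G|^r.\]
Consequently, $N(f)$ is hyperbolic, has volume greater than $r/c$, and embeds in no manifold $M$ with $\rk(M)\leq r$.
\end{thm}

\begin{proof}
\emph{Step 1: a homology sphere.} Let $\Sigma$ be a Heegaard surface of genus $2$ in $S^3$. By Proposition \ref{prop:distance}, there is $u\in\Lambda_{k,n}(\Sigma)$ such that $P=S^3(u)$ is hyperbolic. The group $\pi_1(P)$ is non-trivial, finitely generated and linear, so by Malcev's theorem it has a non-trivial finite quotient $G$. Thus $|\Hom(\pi_1(P),G)|\geq2$. Choose $s$ with $2^s>|G|^r$.

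\emph{Step 2: connected sums.} Take the connected sum of any splitting of $N$ with $s$ copies of $(S^3,\Sigma)$. This gives a splitting $N=C\cup_FH$. The element $u$ is a product of $k$-fold commutators of words in $n$-th powers of twists along finitely many separating curves. We form the sums along a disk of $\Sigma$ that misses these curves, so that their copies are still separating in $F$. The same expression then defines an element $u_j\in\Lambda_{k,n}(F)$ supported in the $j$-th copy of $\Sigma$. For $f_1=u_1\cdots u_s$ we have
\[N(f_1)=N\#\underbrace{P\#\cdots\#P}_{s}.\]
The fundamental group of this manifold is $\pi_1(N)*\pi_1(P)*\dots*\pi_1(P)$. Counting only the homomorphisms that are trivial on $\pi_1(N)$, we get $h_G(N(f_1))\geq2^s$.

\emph{Step 3: large distance.} Apply Proposition \ref{prop:distance} to the splitting of $N(f_1)$, with $\mathcal A=\D_C$. We obtain $f_2\in\Lambda_{k,n|G|}(F)$ such that $d(\D_C,f_2f_1\D_H)>r$. Then $f=f_2f_1$ lies in $\Lambda_{k,n}(F)$. Since $f_2\in T_{|G|}(F)$, Lemma \ref{lem:twist} applied to $N(f_1)$ gives
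\[h_G(N(f))=h_G(N(f_1))\geq2^s>|G|^r.\]

As the distance is at least $3$, the manifold $N(f)$ is hyperbolic. By Lemma \ref{lem:obstruction}, every $M$ containing $N(f)$ has $\rk(M)>r$. This applies to $M=N(f)$, and Theorem \ref{thm:rank} gives the bound on the volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $N_k=N(f)$ be given by Theorem \ref{thm:main} with $n=k!$ and $r=\max(2k,\rk(M))$. It is hyperbolic and satisfies (2) and (3). It is $Y_k$-equivalent to $N$, because $f\in\Gamma_kI(F)$. Since $f\in T_{k!}(F)$, Lemma \ref{lem:twist} shows that $\pi_1(N_k)$ and $\pi_1(N)$ have the same quotients of order at most $k$. This proves (1).

By Theorem \ref{thm:HS}, every essential surface $Q\subset N_k$ has $2-\chi(Q)>2k$. This gives (4) for closed surfaces. For the genus of surfaces with boundary, see Corollary \ref{cor:genus}.
\end{proof}

The count also removes the hypotheses from \cite[Corollary 6.2]{BD}.

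\begin{cor}
For any $N$, $k$ and $n$, there is an infinite sequence of hyperbolic manifolds $X_1,X_2,\dots$, each obtained from $N$ by a regluing in $\Gamma_kI\cap T_n$, such that $X_i$ does not embed in $X_j$ for $i\neq j$.
\end{cor}

\begin{proof}
Construct $X_i$ and a finite group $G_i$ inductively by Theorem \ref{thm:main}, with $n|G_1|\cdots|G_{i-1}|$ in place of $n$, and with $r=r_i$ at least the ranks of $N,X_1,\dots,X_{i-1}$. We claim that $|\Hom(\pi_1(X_j),G_i)|\leq|G_i|^{r_i}$ for $j\neq i$. This is clear for $j<i$. For $j>i$, Lemma \ref{lem:twist} lets us replace $X_j$ by $N$, and it is clear again. Since $h_{G_i}(X_i)>|G_i|^{r_i}$, we conclude by Lemma \ref{lem:obstruction}.
\end{proof}

\section{Essential surfaces with boundary}\label{sec:boundary}

In this section $\partial N\neq\emptyset$. Theorem \ref{thm:HS} does not exclude surfaces of small genus with many boundary components. To exclude them, we enlarge $\D_C$. Let $C^*$ be obtained from $C$ by attaching a cone to each component of $\partial_-C$. Let $\K\supset\D_C$ be the set of essential simple closed curves of $F$ that are null-homotopic in $C^*$. The two lemmas below adapt the usual argument with waves and the boundary compressions of \cite{Har,Sch}.

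\begin{lem}\label{lem:notdense}
If the genus of $F$ is large enough, depending only on $\partial N$, then $\K$ is not dense in $\PML$.
\end{lem}

\begin{proof}
Take the cell decomposition of $\partial N$ dual to a simplicial triangulation. Its vertices are trivalent and its closed faces are embedded polygons. By subdividing triangles, we can make the number of vertices equal to any large even number. A compression body is determined by its negative boundary and its genus. So we may assume that $C$ is $\partial N\times[0,1]$ with $1$-handles attached to $\partial N\times\{1\}$, with exactly one foot at each vertex. Let $\delta\subset F$ be the union of the belt circles of the handles. Cutting $F$ along $\delta$ gives a surface $F'$, which is $\partial N$ with a disk removed around each vertex. Join the edges of the decomposition by three arcs along each handle. This gives a multicurve $\gamma\subset F$. No edge is a loop, so $\gamma$ forms no bigon with $\delta$.

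Realize all curves as geodesics for a hyperbolic metric on $F$. If a sequence of curves converges to $\gamma$ in $\PML$, then each of its Hausdorff limits contains $\gamma$. Hence every curve $a$ close enough to $\gamma$ contains, for each edge, an arc of $F'$ parallel to that edge. These arcs cut $F'$ into disks, each of which meets every circle of $\partial F'$ in at most one interval. The other arcs of $a$ in $F'$ are essential and lie in these disks. So no arc of $a$ has both ends on the same circle of $\partial F'$.

Now $C^*$ is homotopy equivalent to a graph with one edge for each handle. We have just shown that $a$ follows a non-empty closed edge path in this graph without backtracking. Thus $a\notin\K$.
\end{proof}

\begin{lem}\label{lem:genus}
Suppose that $N=C\cup_FH$ has distance at least $3$ and contains an essential surface $Q$ of genus $g$ with $\partial Q\neq\emptyset$. Then $d(\K,\D_H)\leq2g+1$.
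\end{lem}

\begin{proof}
The manifold $N$ is irreducible and $Q$ is not a disk. Isotope $Q$ so that $Q\cap C$ consists of vertical annuli $\partial Q\times[0,1]$ and of meridian disks of the $1$-handles, with as few disks as possible. Then $Q\cap H$ is incompressible in $H$, since a compression would allow us to remove a disk. All curves of $Q\cap F$ are null-homotopic in $C^*$.

Push the boundary parallel components of $Q\cap H$ into $C$, innermost first, and call the remaining surface $Q_0\subset H$. It is non-empty, because an incompressible surface in $C$ with boundary in $\partial_-C$ is boundary parallel \cite[Lemma 2.6]{Sch}. The curves of $\partial Q_0$ are essential in $F$, so they belong to $\K$.

Suppose that $Q_j=Q\cap H$ has been constructed and has no disk component. An incompressible surface without disk components in a handlebody is boundary compressible. Perform one boundary compression by an isotopy of $Q$, then push the boundary parallel components into $C$ as before. Call the result $Q_{j+1}$. It is again incompressible and non-empty, and its boundary curves are essential in $F$ and can be made disjoint from $\partial Q_j$. The compression raises the Euler characteristic by one. No disk is discarded: a disk can only come from compressing an annulus of $Q_j$, and it is then essential \cite[Lemma 2.3]{Sch}. Hence
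\[\chi(Q_{j+1})\geq\chi(Q_j)+1.\]
The process therefore stops at some $Q_m$ containing an essential disk, so that $\partial Q_m$ contains a curve of $\D_H$.

Let $j$ be the last index such that $\partial Q_j$ contains a curve of $\K$. Then $d(\K,\D_H)\leq\max(1,m-j)$, and we may assume that $m\geq j+2$. Cap off $\partial Q$ by cones to get a closed surface $\widehat Q$ of genus $g$. At stage $j+1$, the surface $\widehat Q\setminus\mathrm{int}\,Q_{j+1}$ maps to $C^*$. None of its components is a disk, since the boundary of such a disk would lie in $\K$. So $\chi(Q_{j+1})\geq2-2g$. As $Q_{m-1}$ has no disk component,
\[0\geq\chi(Q_{m-1})\geq2-2g+(m-j-2),\]
that is, $m-j\leq2g$.
\end{proof}

\begin{cor}\label{cor:genus}
In Theorem \ref{thm:main}, one can also require that every essential surface in $N(f)$, with or without boundary, has genus at least $r/2$.
\end{cor}

\begin{proof}
Closed surfaces are covered by Theorem \ref{thm:HS}. If $\partial N\neq\emptyset$, take $s$ so large in the proof of Theorem \ref{thm:main} that Lemma \ref{lem:notdense} applies to $F$. In Step 3, use $\mathcal A=\K$ in place of $\D_C$. Since $\D_C\subset\K$, the other conclusions are unchanged, and Lemma \ref{lem:genus} gives $2g+1>r$.
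\end{proof}

\section{Frohman--Kania-Bartoszy\'nska ideals}\label{sec:ideals}

The refined form of the main theorem of \cite{BD} also says that the failure to embed is detected by a quantum ideal. We show that connected sums give this as well. Nothing above depends on this section.

Fix a prime $p\geq5$ and a primitive $p$-th root of unity $\zeta$, and let $R=\Z[p^{-1},\zeta]$. For a closed manifold $X$, let $\tau(X)\in R$ be its $\mathrm{SO}(3)$ invariant at level $p$. We normalize it by $\tau(S^3)=1$, so that it is multiplicative under connected sum; it differs from $RT_p(X)$ by a unit. The ideal $I_p(N)\subset R$ is generated by the $\tau(X)$ for closed $X\supset N$. Thus $N\subset M$ implies $I_p(M)\subset I_p(N)$.

Let $\mathcal G$ be a finite collection of finite groups. Following \cite{BD}, two manifolds are \emph{$(Y_k,T_n,\mathcal G)$-equivalent} if they are related by a sequence of regluings along surfaces $F$, by elements of $\Gamma_kI(F)\cap T_n(F)$ that act trivially on the finite set $\Hom(\pi_1(F),G)/G$ of conjugacy classes for each $G\in\mathcal G$.

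\begin{thm}[{\cite[Theorem 6.1]{BD}}]\label{thm:ideals}
Let $k,g\geq1$ and $v>0$, let $n$ be coprime to $p$, and suppose that $RT_p(M)\neq0$. Then $N$ is $(Y_k,T_n,\mathcal G)$-equivalent to a hyperbolic manifold $N'$ of volume greater than $v$, with no essential surface of genus less than $g$, such that $I_p(M)\not\subset I_p(N')$.
\end{thm}

We quote three facts. Let $\Sigma\subset S^3$ be the Heegaard surface of genus $2$, and let $K$ be the $4p$-th cyclotomic field.
\begin{enumerate}[(Q1)]
\item \cite{BHMV} There is a projective representation $\rho:\Mod(\Sigma)\to\PGL_d(K)$, with $d\geq2$, which preserves a non-degenerate Hermitian form. For certain non-zero vectors $x,y$ and unitary lifts of the $\rho(u)$, we have $\tau(S^3(u))=\langle\rho(u)x,y\rangle$ up to a root of unity. A twist along an essential separating curve has image of order $p$. Regluing a closed manifold along a separating surface by an element of $T_p$ changes $\tau$ only by a root of unity.
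\item \cite{LW} For a suitable embedding $K\subset\C$, the Hermitian forms of all surfaces are definite, and $\rho(\Mod(\Sigma))$ is dense in the projective unitary group. It is therefore Zariski dense in $\PGL_d(\C)$.
\item \cite{Mur95} If $P$ is an integral homology sphere, then $\tau(P)$ lies in $\Z[\zeta]$ and is congruent to $1$ modulo $1-\zeta$.
\end{enumerate}

\begin{lem}\label{lem:nonunit}
Let $n$ be coprime to $p$, and let $\Lambda$ have finite index in $\Lambda_{k,n}(\Sigma)$. Then $\tau(S^3(u))$ is a non-unit of $R$ for some $u\in\Lambda$.
\end{lem}

\begin{proof}
We first check, much as in \cite[Section 5]{BD}, that $\rho(\Lambda)$ is Zariski dense. The Zariski closure of $\rho(S_n(\Sigma))$ is non-trivial by (Q1) and normal in $\PGL_d(\C)$ by (Q2), so it is the whole of this simple group. Density passes to $\Gamma_kS_n(\Sigma)$ because $\PGL_d(\C)$ is perfect, and then to $\Lambda$ because $\PGL_d(\C)$ is connected.

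The function $\Phi(A)=\langle Ax,y\rangle\langle A^{-1}y,x\rangle$, with the form linear in its first variable, is a regular function on $\PGL_d$ defined over $K$. It has a zero, since $d\geq2$. By (Q1), $\Phi(\rho(u))=|\tau(S^3(u))|^2$.

Suppose that $\tau(S^3(u))$ is a unit of $R$ for every $u\in\Lambda$. Each $S^3(u)$ is a homology sphere, and $(1-\zeta)$ is the only prime of $\Z[\zeta]$ above $p$. So by (Q3) these numbers are units of $\Z[\zeta]$. Taking norms from $K$ to $\Q$, we get
\[\prod_{\sigma\in\mathrm{Gal}(K/\Q)}\Phi^\sigma\big(\rho(u)^\sigma\big)=1\qquad\text{for all }u\in\Lambda.\]
Let $\mathbf G\subset\prod_\sigma\PGL_d(\C)$ be the Zariski closure of the group of tuples $(\rho(u)^\sigma)_\sigma$, $u\in\Lambda$. Then $\prod_\sigma\Phi^\sigma(A_\sigma)=1$ for all $(A_\sigma)\in\mathbf G$. The image of an algebraic group under a homomorphism is closed, so $\mathbf G$ projects onto the factor $\sigma=\mathrm{id}$. Hence $\Phi$ has no zero, a contradiction.
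\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
Let $\Lambda$ be the finite index subgroup of $\Lambda_{k,n}(\Sigma)$ acting trivially on $\Hom(\pi_1(\Sigma),G)/G$ for all $G\in\mathcal G$. By Lemma \ref{lem:nonunit}, there is $u\in\Lambda$ such that $P=S^3(u)$ has a non-invertible invariant $t=\tau(P)$.

The ideal $I_p(M)$ is non-zero. This is clear if $M$ is closed. Otherwise, the double of $M$ has invariant $\langle RT_p(M),RT_p(M)\rangle$, which is non-zero by (Q2). Since $R$ is a Noetherian domain, $\bigcap_st^sR=0$, and we can choose $s$ with $I_p(M)\not\subset t^sR$.

Let $N''$ be the connected sum of $N$ with $s$ copies of $P$. It is obtained from $N$ by regluing along copies of $\Sigma$ in $s$ disjoint balls, so it is $(Y_k,T_n,\mathcal G)$-equivalent to $N$. Every closed manifold containing $N''$ splits off $s$ copies of $P$ as summands. Thus $I_p(N'')\subset t^sR$.

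Finally, apply Theorem \ref{thm:main} and Corollary \ref{cor:genus} to $N''$, with $r\geq\max(2g,cv)$ and with $np\prod_{G\in\mathcal G}|G|$ in place of $n$. The resulting manifold $N'$ has the required geometric properties. By Lemma \ref{lem:twist}(a), it is $(Y_k,T_n,\mathcal G)$-equivalent to $N''$. The gluing map lies in $T_p$, so (Q1) gives $I_p(N')=I_p(N'')\subset t^sR$, and therefore $I_p(M)\not\subset I_p(N')$.
\end{proof}

\end{document}
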